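# Exact existence window, uniqueness and collapse threshold for two-dimensional solitons created by spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional (2D) pseudo-spinor Gross-Pitaevskii system with cubic attraction, Rashba and Dresselhaus spin-orbit coupling (SOC), and Zeeman splitting (ZS). Three results are proved. First, when the ZS is at least the squared SOC strength, the interval of norms carrying stable ground states is found in closed form. Second, for strong ZS and relative cross-attraction $\gamma\le1$, the ground state is unique, and is a semi-vortex, throughout this interval. For $1<\gamma<3$, semi-vortices remain stable at norms for which the energy is unbounded from below, while for $\gamma>3$ they are unstable. Third, for $\gamma<3$ and arbitrary SOC and ZS, solutions collapsing in finite time exist at every norm $N\ge N_{\rm T}$, where $N_{\rm T}$ is the Townes norm. Thus $N_{\rm T}$ is the exact collapse threshold for $\gamma\le1$.

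## I. Introduction

Binary Bose-Einstein condensates can reproduce the coupling between the spin and momentum of electrons in semiconductors, and such synthetic SOC has been realized in one and two dimensions [1,2]. With attractive interactions, SOC offers a remedy for the instability of 2D Townes solitons. Sakaguchi, Li and Malomed [3] found numerically that it supports stable semi-vortices (SVs), with vorticities 0 and 1 in the two components, as well as mixed modes. These and later predictions are surveyed in Ref. [4].

The closest earlier work is that of Sakaguchi, Sherman and Malomed [5], who added the Dresselhaus and ZS terms. For strong ZS $\Omega$ and unit Rashba coupling, they eliminated the weak component and obtained the SV norm $(1-\Omega^{-1})N_{\rm T}+O(\Omega^{-2})$. They concluded that the SV is then the ground state (GS) whatever the value of $\gamma$. The delocalization boundary was located numerically and variationally. A threshold norm which vanishes at a critical point was also found for one-dimensional SOC [6]. The collapse under SOC was studied by variational and numerical methods in Ref. [7].

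Rigorous results are recent. For Rashba SOC without ZS, Inui [8] proved that GSs and SVs exist below the Gagliardo-Nirenberg threshold, and that the set of GSs is stable. He left open the uniqueness and stability of the SV, and whether the GS is an SV.

Here we answer these three questions in the presence of strong ZS, for all admissible norms at once. We also find the exact lower edge of the existence window, correct the conclusion of Refs. [4,5] for $\gamma>1$, and construct collapsing solutions. The last result includes the original system of Ref. [3], with $\Omega=0$. To our knowledge, finite-time collapse had not been proved for this system.

The model and the standard facts used below are given in Section II. The results and their proofs are presented in Section III, and Section IV concludes the paper.

## II. The basic model: coupled equations and the Townes soliton

Writing the wave function of Ref. [4] as $e^{i\Omega t}\phi$, with $\phi=(u,v)$, we have

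$$
\begin{aligned}
iu_t&=Ku+B^*v-(|u|^2+\gamma|v|^2)u,\\
iv_t&=Kv+Bu+2\Omega v-(|v|^2+\gamma|u|^2)v .
\end{aligned}\tag{1}
$$

Here $K=-\frac12\nabla^2$, $B=-\lambda D^{[+]}-i\lambda_DD^{[-]}$, $D^{[\pm]}=\partial_x\pm i\partial_y$, and $B^*$ is the adjoint of $B$. The $L^2$ norm is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is antilinear in its first argument. With $\partial_{1,2}$ taken along the diagonals of the $(x,y)$ plane,

$$
\|Bf\|^2=a_1^2\|\partial_1f\|^2+a_2^2\|\partial_2f\|^2,\qquad a_{1,2}=\big||\lambda|\pm|\lambda_D|\big| .
$$

The system conserves the norm $N=N_++N_-=\|u\|^2+\|v\|^2$ and the energy

$$
E=T+2\,\mathrm{Re}\langle v,Bu\rangle+2\Omega\|v\|^2-W,
$$

$$
T=\tfrac12\|\nabla\phi\|^2,\qquad W=\tfrac12\int\left(|u|^4+|v|^4+2\gamma|u|^2|v|^2\right).
$$

It also preserves the class $\mathcal P$ of states with even $u$ and odd $v$.

A GS is a minimizer of $E$ in $H^1$ at fixed $N$. Solitons are solutions $e^{i\omega t}\Phi$, with chemical potential $\mu=-\Omega-\omega$. Stability means orbital stability in $H^1$, up to translations and phase shifts, against arbitrary small perturbations.

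The Cauchy problem is locally well posed in $H^1$ [8,9]. A solution continues as long as its $H^1$ norm is bounded, and Schwartz data stay in the Schwartz class. On $H^1$-bounded sets of solutions, the dependence on the data is continuous in $L^2$.

Let $Q$ be the Townes soliton, i.e., the positive radial solution of $KQ+Q=Q^3$, with $N_{\rm T}=\|Q\|^2\approx5.85$. The sharp Gagliardo-Nirenberg inequality [10] is

$$
\int|f|^4\le N_{\rm T}^{-1}\|f\|^2\|\nabla f\|^2, \tag{2}
$$

with equality only for multiples of shifted and dilated copies of $Q$. Applied to $f=|\phi|$, it gives

$$
W\le \frac{N}{N_{\max}}\,T,\qquad N_{\max}=N_{\rm T}\min\left\{1,\frac{2}{1+\gamma_+}\right\},\qquad\gamma_+=\max\{\gamma,0\}. \tag{3}
$$

Equality is attained by $(Q,0)$ for $\gamma\le1$, and by $(Q,Q)$ for $\gamma\ge1$. For $N<N_{\max}$, the energy therefore controls $T$, and all solutions are global. For $N>N_{\max}$, compression of these profiles gives $E\to-\infty$.

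We also need the operators $L_c=K+1-cQ^2$, whose properties are known [11]:

* $L_1\ge0$, and its kernel is spanned by $Q$.
* $L_3$ has one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by $\partial_{1,2}Q$.
* $L_3$ is coercive in $H^1$ on even functions orthogonal to $Q$ and to $\Lambda Q=Q+\mathbf x\cdot\nabla Q$.

It follows that $L_\gamma$ is coercive on all functions if $\gamma<1$, and on odd functions if $\gamma<3$.

## III. Solitons and collapse in the SOC system: exact thresholds and stability of semi-vortices

*The exact existence window.* Let $\Omega\ge a_1^2>0$, and define

$$
\eta_j=a_j^2/\Omega,\qquad \eta\equiv\eta_1,\qquad \kappa=\sqrt{(1-\eta_1)(1-\eta_2)} .
$$

**Theorem 1.** Suppose $\kappa\gamma_+^2\le1$, which includes all $\gamma\le1$. Then GSs exist, and form a stable set, for

$$
\kappa N_{\rm T}<N<N_{\max}. \tag{4}
$$

This interval is not empty. There is no GS for $N\le\kappa N_{\rm T}$ or $N>N_{\max}$.

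*Proof.* The interval is not empty because $\kappa<1$ and $\kappa\gamma_+\le\sqrt\kappa$. Completing the square, we obtain

$$
E=T_++T_-+2\Omega\Big\|v+\frac{Bu}{2\Omega}\Big\|^2-W, \tag{5}
$$

where $T_+=\frac12\sum_j(1-\eta_j)\|\partial_ju\|^2$ and $T_-=\frac12\|\nabla v\|^2$. In particular, $E+W\ge0$.

Let $\kappa>0$. Inequality (2), used in stretched coordinates for $u$, gives

$$
\tfrac12\int|u|^4\le\frac{N_+T_+}{\kappa N_{\rm T}},\qquad \tfrac12\int|v|^4\le\frac{N_-T_-}{N_{\rm T}} .
$$

The Cauchy-Schwarz inequality then yields

$$
\gamma\int|u|^2|v|^2\le2\gamma_+\sqrt{\frac{N_-T_+}{\kappa N_{\rm T}}\cdot\frac{N_+T_-}{N_{\rm T}}}\le\frac{N_-T_+}{\kappa N_{\rm T}}+\gamma_+^2\frac{N_+T_-}{N_{\rm T}} .
$$

Adding these bounds, we find

$$
W\le\frac{N}{\kappa N_{\rm T}}(T_++T_-)-\left(\kappa^{-1}-1\right)\frac{N_-T_-}{N_{\rm T}} .
$$

Hence $E\ge0$ for $N\le\kappa N_{\rm T}$. Equality would require $v=0$ and then $Bu=0$, i.e., $\phi=0$. Spreading out a state $(u,0)$ gives $E\to0$, so the infimum is zero and is not attained.

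For $N>\kappa N_{\rm T}$, including the case $\kappa=0$, a suitably stretched multiple $f$ of $Q$ has $\|f\|^2=N$ and $T_+(f)<\frac12\int f^4$. Take $u=\ell^{-1}f(\mathbf x/\ell)$ and $v=-Bu/2\Omega$, and restore the norm by a factor $1+O(\ell^{-2})$. By Eq. (5),

$$
E=\ell^{-2}\Big[T_+(f)-\tfrac12\int f^4\Big]+O(\ell^{-4}).
$$

The infimum $E_N$ of the energy is therefore negative.

If also $N<N_{\max}$, minimizing sequences are bounded in $H^1$. Along them $W\ge-E$ stays away from zero. After translations, a subsequence thus has a nonzero weak limit [12], whose norm we write as $pN$, with $0<p\le1$.

Any state $\psi$ of norm $p'N\le N$ satisfies $E_N\le E(\psi/\sqrt{p'})\le E(\psi)/p'^2$, because $E+W\ge0$. Apply this to the limit and to the remainder. The Brezis-Lieb lemma [12] gives

$$
E_N\ge\left[p^2+(1-p)^2\right]E_N ,
$$

so that $p=1$. The subsequence converges in $L^2$ and $L^4$, the limit is a minimizer, and the convergence of energies implies convergence in $H^1$. This compactness gives the stability of the set of GSs [13]. ∎

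For pure Rashba SOC, the lower edge is exactly $(1-\lambda^2/\Omega)N_{\rm T}$. The leading term found in Ref. [5] thus gives the threshold with no corrections, down to $\Omega=\lambda^2$. Equivalently, for $\gamma\le1$ the GS disappears at

$$
\Omega_{\rm cr}(N)=\frac{\lambda^2}{1-N/N_{\rm T}} . \tag{6}
$$

At $\lambda=1$ and $N=3$, this gives $\Omega_{\rm cr}\approx2.05$, in place of the numerical estimate $1.95$ [4,5].

*Semi-vortices under strong ZS.* We label solitons by $q=2\Omega/\omega$, and set $b=B/a_1$. For $\gamma\le1$, let $I=(0,\infty)$, which covers all $\mu<-\Omega$. For $\gamma>1$, the lowest eigenvalue $-e_0$ of $L_\gamma$ is negative. In that case we fix any $q_0>e_0$ and let $I=(q_0,\infty)$.

**Theorem 2.** For each $\gamma\ne3$ there is $\eta_0>0$, depending only on $\gamma$ and $I$, such that the following holds for $0<\eta\le\eta_0$.

(a) There is a smooth family of solitons $\Phi_q\in\mathcal P$, $q\in I$, with both components nonzero. For $\lambda_D=0$ they are SVs, $\Phi_q=(f_1(r),e^{i\theta}f_2(r))$, with real $f_{1,2}$. Uniformly in $q\in I$, one has $N=N_{\rm T}+O(\eta)$ and

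$$
\frac{dN}{dq}=-\eta q\left[\big\langle bQ,L_\gamma(L_\gamma+q)^{-3}bQ\big\rangle+O\!\left(\frac{\eta}{(1+q)^3}\right)\right]. \tag{7}
$$

(b) For $\gamma\le1$, $N(q)$ decreases strictly from $N_{\rm T}$ to $\kappa N_{\rm T}$. Each $\Phi_q$ is stable, and is the only GS of its norm, up to translations and phase shifts. There are no other GSs.

(c) For $\gamma>1$, every $\Phi_q$ has $N>N_{\max}$ and is not a GS. It is stable if $1<\gamma<3$, and unstable if $\gamma>3$.

The proof occupies the next four parts. The SOC is not small on the scale of a broad soliton, so the main task is to keep all estimates uniform between the band edge ($q\to\infty$) and the collapse limit ($q\to0$).

*Construction of the family.* Put $\Phi(\mathbf x)=\sqrt\omega\,(U,V)(\sqrt\omega\,\mathbf x)$ and $\beta=\sqrt{\eta q/2}$. The stationary equations become

$$
\begin{aligned}
(K+1)U+\beta b^*V&=(|U|^2+\gamma|V|^2)U,\\
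(K+1+q)V+\beta bU&=(|V|^2+\gamma|U|^2)V .
\end{aligned}\tag{8}
$$

Multiply the first equation by $V$ and the second by $U$, without complex conjugation, then integrate and subtract. Since $\int Vb^*V=\int UbU=0$, every $H^1$ solution obeys

$$
q\int UV=(1-\gamma)\int\left(|V|^2-|U|^2\right)UV . \tag{9}
$$

Now set

$$
\epsilon=\frac1{1+q},\qquad V=\beta\epsilon w,\qquad \rho=\frac\eta2\,\epsilon(1-\epsilon),\qquad R=(1+\epsilon K)^{-1},
$$

so that $|V|^2=\rho|w|^2$. Let $\chi=1$ if $\gamma=1$, and $\chi=0$ otherwise. We consider the system

$$
(K+1)U+\tfrac\eta2(1-\epsilon)\,b^*w-(|U|^2+\gamma\rho|w|^2)U=0, \tag{10}
$$

$$
w+RbU-\epsilon R\Big[(\gamma|U|^2+\rho|w|^2)w-\chi\bar U\!\int Uw\Big]=0. \tag{11}
$$

Without the $\chi$ term, this is Eq. (8). That term vanishes in $\mathcal P$ and, by Eq. (9), on all solutions of Eq. (8). Its purpose is to remove the zero mode of $L_1$. Indeed, $\tilde L=L_\gamma+\chi|Q\rangle\langle Q|$ satisfies

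$$
\tilde L+q\ge c\,(K+1+q),\qquad q\in I. \tag{12}
$$

Let $\mathcal N$ be the real span of $iQ$, $\partial_1Q$ and $\partial_2Q$. We seek $(U,w)\in H^2\times H^1$ with $U-Q$ orthogonal to $\mathcal N$ for the real scalar product, and project Eq. (10) onto $\mathcal N^\perp$. The left-hand sides define a cubic polynomial map into $(L^2\cap\mathcal N^\perp)\times H^1$.

The operators $R:H^1\to H^1$ and $\epsilon R:L^2\to H^2$ are bounded uniformly in $\epsilon$. Moreover,

$$
\epsilon\partial_\epsilon R=R^2-R,\qquad \epsilon\partial_\epsilon(\epsilon R)=\epsilon R^2 .
$$

Thus all coefficients of the map, and their images under $\epsilon\partial_\epsilon$, are uniformly bounded.

At $\eta=0$, the map vanishes at

$$
U=Q,\qquad w=w_0\equiv-(1+q)(L_\gamma+q)^{-1}bQ,
$$

where the inverse is taken on odd functions. Its linearization there is block triangular. The $U$ block is $L_3$ on the real part and $L_1$ on the imaginary part, and is invertible on $\mathcal N^\perp$. The $w$ block has the inverse

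$$
1+(\tilde L+q)^{-1}\left(\gamma Q^2-\chi|Q\rangle\langle Q|\right),
$$

which is uniformly bounded on $H^1$ by Eq. (12). In particular, $w_0$ is uniformly bounded in $H^1$.

The parameter $\eta$ enters only through the product $\eta(1-\epsilon)$. For small $\eta$, the implicit-function theorem therefore gives a unique zero in a ball around $(Q,w_0)$, whose radius does not depend on $q$ or $\eta$. The deviation $\delta=(U-Q,w-w_0)$ satisfies

$$
\|\delta\|_{H^2\times H^1}\le C\eta(1-\epsilon),\qquad \|\epsilon\partial_\epsilon\delta\|_{H^2\times H^1}\le C\eta . \tag{13}
$$

The second bound follows by differentiating the equations at $\eta$ and at $0$, and subtracting.

The problem is invariant under $(U,w)(\mathbf x)\to(U,-w)(-\mathbf x)$. By uniqueness, the solution belongs to $\mathcal P$, and the $\chi$ term drops out. The residual of Eq. (10) is even and lies in $\mathcal N$, so it equals $i\sigma Q$ with real $\sigma$. Pairing Eqs. (8) with $(U,V)$ and taking the imaginary part gives $\sigma\,\mathrm{Re}\langle U,Q\rangle=0$. Hence $\sigma=0$, and Eq. (8) is solved. Also $V\ne0$, since $bU\neq0$.

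For $\lambda_D=0$, the problem is further invariant under

$$
(U,w)(r,\theta)\to(U,e^{-i\alpha}w)(r,\theta+\alpha),\qquad (U,w)(r,\theta)\to(\bar U,\bar w)(r,-\theta).
$$

Uniqueness then gives the SV form.

*The slope of the norm.* Write $E+\omega N=\omega A(q)$ on the family, where

$$
A=T+N+q\|V\|^2+2\beta\,\mathrm{Re}\langle V,bU\rangle-W
$$

is evaluated on $(U,V)$. Solitons are critical points of $E+\omega N$, so $d(\omega A)/d\omega=N$. This gives

$$
N=A-qA',\qquad \frac{dN}{dq}=-qA'',\qquad E=2\Omega A'. \tag{14}
$$

For the same reason, only the explicit dependence on $q$ contributes to $A'$. Using the second equation in (8), we get

$$
A'=\|V\|^2+\frac\beta q\,\mathrm{Re}\langle V,bU\rangle=-\frac\eta2\,\epsilon^2J,\qquad J=\big\langle w,(K+1-\gamma|U|^2-\rho|w|^2)w\big\rangle .
$$

By Eq. (13), both $J-J_0$ and $\epsilon\partial_\epsilon(J-J_0)$ are $O(\eta)$, where

$$
\epsilon^2J_0=\big\langle bQ,L_\gamma(L_\gamma+q)^{-2}bQ\big\rangle .
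$$

Since $\partial_q=-\epsilon\,(\epsilon\partial_\epsilon)$, Eq. (7) follows. Together with Eq. (13), this proves (a).

The spectral measure $d\nu(e)$ of $L_\gamma$ in the state $bQ$ equals that in the state $\partial_1Q$, multiplied by $1+a_2^2/a_1^2$. The leading term in the bracket of Eq. (7) is $\int e(e+q)^{-3}d\nu$.

For $\gamma<3$, the measure is supported on $e>0$, because $bQ$ is odd. As $(1+q)/(e+q)\ge1/\max\{1,e\}$, the integral is at least $c(1+q)^{-3}$. Likewise, $J_0\ge c>0$.

For $\gamma>3$, we use $e(e+q)^{-3}\le eq^{-3}$, which holds for all $e>-q$. Since $L_3bQ=0$, the integral is at most

$$
q^{-3}\langle bQ,L_\gamma bQ\rangle=-(\gamma-3)\,q^{-3}\int Q^2|bQ|^2 .
$$

In both cases the leading term dominates the error in Eq. (7) for small $\eta$. Consequently, on the whole family,

$$
\frac{dN}{d\omega}>0\ \text{ and }\ E<0\quad(\gamma<3),\qquad\qquad \frac{dN}{d\omega}<0\quad(\gamma>3). \tag{15}
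$$

*Uniqueness of the GS for $\gamma\le1$.* We claim that, for small $\eta$, every GS belongs to the family. It suffices to take an arbitrary sequence of GSs with $\eta\to0$, and to show that a subsequence eventually enters the uniqueness ball.

By Theorem 1 and its proof, these GSs have $\kappa N_{\rm T}<N\le N_{\rm T}$ and $E<0$. Equations (3) and (5) give $W\le T$ and $E\ge(1-\eta)T-W$. Hence

$$
(1-\eta)T<W\le T,\qquad -\eta T\le E<0 .
$$

The Lagrange multiplier satisfies $\omega N=W-E=T[1+O(\eta)]$, and so it is positive. For the rescaled states $(U,V)$, the three quantities $N$, $T$ and $W$ therefore all tend to $N_{\rm T}$.

As in Theorem 1, a translated subsequence has a nonzero weak limit $\psi$. The functional $T-W$ splits between $\psi$ and the remainder, and both parts are nonnegative by Eq. (3). Thus $T(\psi)=W(\psi)$, which forces $N(\psi)=N_{\rm T}$ and strong convergence in $H^1$.

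Equality in Eq. (2) and in $|\nabla|\psi||\le|\nabla\psi|$ shows that, after a translation, $\psi=Q\,(n_1,n_2)$ with a constant unit spinor. We have $n_1n_2=0$. For $\gamma<1$ this follows from equality in $W\le\frac12\int|\psi|^4$, and for $\gamma=1$ from Eq. (9).

The map $(u,v)\to(\bar v,-\bar u)$ preserves $N$ and every term of $E$ except the ZS term. A GS must therefore have $\|v\|\le\|u\|$, and so $n_2=0$. Adjusting the phase and position, we may assume that $(U,V)\to(Q,0)$ in $H^1$, with $U-Q\perp\mathcal N$.

By elliptic regularity, each $(U,V)$ lies in $H^2$. Regard Eq. (11) as a linear equation for $w$, with $\rho|w|^2=|V|^2$ given. Its operator on $H^1$ differs by $o(1)$ from the $w$ block inverted above, uniformly in $q$. Equations (11) and (10) thus give, respectively,

$$
\|w-w_0\|_{H^1}\le C\|U-Q\|_{H^2}+o(1),\qquad \|U-Q\|_{H^2}\le C\eta\|w\|_{H^1}+o(1).
$$

Both left-hand sides therefore tend to zero, which proves the claim.

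By Eq. (13), $N(q)\to N_{\rm T}$ as $q\to0$. By Eq. (15), $N(q)$ decreases strictly and $E<0$, so that $\kappa N_{\rm T}<N(q)<N_{\rm T}$. Every norm in this interval carries a GS, which must be the single member of the family with that norm. Its stability follows from Theorem 1. This proves (b).

Integration of Eq. (7) also gives the whole curve explicitly:

$$
N=N_{\rm T}-\frac{q^2}{2\Omega}\big\|(L_\gamma+q)^{-1}BQ\big\|^2+O(\eta^2).
$$

*Stability and instability for $\gamma>1$.* Here $N=N_{\rm T}+O(\eta)>N_{\max}$ for small $\eta$. Consider the second variation of the functional $A$ for a perturbation $(\xi_1+i\xi_2,\zeta)$. It equals

$$
\langle\xi_1,L_3\xi_1\rangle+\langle\xi_2,L_1\xi_2\rangle+\langle\zeta,(L_\gamma+q)\zeta\rangle,
$$

up to an error not exceeding $C\sqrt\eta\,(\|\xi\|_{H^1}^2+\|\zeta\|_{H^1}^2+q\|\zeta\|^2)$, where $\xi=\xi_1+i\xi_2$. This follows from Eq. (13), the estimate $\|V\|_{H^1}=O(\sqrt\eta)$, and $\beta|\langle\zeta,b\xi\rangle|\le\sqrt{\eta q}\,\|\zeta\|\|\nabla\xi\|$.

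By Eq. (12), the second variation has a negative direction, which lies in $\mathcal P$, and is coercive on a subspace of codimension four. Its kernel contains $i\Phi$ and $\partial_{1,2}\Phi$. It thus has exactly one negative direction and no other zero modes.

Under these spectral conditions, $dN/d\omega>0$ implies stability [14,15]. If the phase mode is the only zero mode, $dN/d\omega<0$ implies instability [15]. We apply the latter statement in the invariant class $\mathcal P$, where the translation modes are absent. Allowing translations does not restore stability, since a state in $\mathcal P$ can be close to a shifted soliton only if the shift is small. Equation (15) now proves (c). ∎

*The collapse threshold.* No smallness of the coefficients is assumed in this last part.

**Theorem 3.** Let $\gamma<3$, and let $\lambda$, $\lambda_D$ and $\Omega$ be arbitrary real numbers. For every $N\ge N_{\rm T}$, Eq. (1) has an $H^1$ solution of norm $N$, on an interval $t_0\le t<0$, such that

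$$
c/|t|\le\|\nabla\phi(t)\|\le C/|t|\qquad(t\to0).
$$

In particular, for $\gamma\le1$, collapse is possible at norm $N$ if and only if $N\ge N_{\rm T}$.

The proof uses Merle's backward construction [16], the flat background of Bourgain and Wang [17], and a modulated energy estimate in the spirit of Ref. [18]. The additional difficulty is that SOC produces a perturbation which is not integrable in the rescaled time. It is handled by a vortex corrector and a modification of the energy.

*Proof.* **Step 1: the background and the lens transformation.** Choose a smooth $z_0\in\mathcal P$ of norm $N-N_{\rm T}$, with compact support away from the origin. Let $z$ solve Eq. (1) for small $|t|$, with $z(0)=z_0$. The equation is local, so all derivatives of $z$ vanish at $t=0$, $\mathbf x=0$.

Set $\tau=-t$, $s=1/\tau$, $\mathbf X=s\mathbf x$, and

$$
\phi=s\,e^{-is|\mathbf x|^2/2}\,(\psi+Z)(s,\mathbf X),\qquad Z=\tau e^{i\tau|\mathbf X|^2/2}z(-\tau,\tau\mathbf X).
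$$

Write $B=\mathbf d\cdot\nabla$, with a constant vector $\mathbf d$. Both $\psi+Z$ and $Z$ solve Eq. (1) in the variables $(s,\mathbf X)$, with $\Omega$ replaced by $\tau^2\Omega$ and $B$ by $B_\tau=\tau B-i\tau^2\mathbf d\cdot\mathbf X$. Hence $\psi=(\psi_+,\psi_-)$ evolves under the Hamiltonian

$$
H=T(\psi)+2\,\mathrm{Re}\langle\psi_-,B_\tau\psi_+\rangle+2\Omega\tau^2\|\psi_-\|^2-W(\psi)-Y,
$$

$$
Y=W(\psi+Z)-W(\psi)-W(Z)-W'(Z)\psi .
$$

The term $Y$ contains only monomials of the types $Z\psi^3$ and $Z^2\psi^2$. Moreover,

$$
|Z|+|Z_s|\le C\tau,\qquad|\mathbf X||Z|\le C .
$$

On $|\mathbf X|\le\tau^{-1/2}$, both $Z$ and $Z_s$ are smaller than any power of $\tau$. Their products with exponentially localized functions are therefore negligible.

**Step 2: the decomposition.** Since $\gamma<3$, the odd, exponentially localized function $g=-L_\gamma^{-1}BQ$ is well defined. Put $Q_\ell=\ell^{-1}Q(\mathbf X/\ell)$, $g_\ell=g(\mathbf X/\ell)$ and $L_c^\ell=K+\ell^{-2}-cQ_\ell^2$. Then $L_\gamma^\ell g_\ell=-BQ_\ell$, and the number $G=\langle g_\ell,L^\ell_\gamma g_\ell\rangle$ does not depend on $\ell$.

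At $s=n\gg1$, take $\psi=(c_nQ,\ g/n)\in\mathcal P$, where $c_n=1+O(n^{-2})$ makes the norm equal to $N_{\rm T}$. Solve toward smaller $s$, and write

$$
\psi=e^{i\alpha}\left(Q_\ell+\xi,\ \tau g_\ell+\zeta\right).
$$

The parameters $\ell(s)$ and $\alpha(s)$ are fixed by $\mathrm{Re}\langle\xi,\partial_\ell Q_\ell\rangle=\mathrm{Im}\langle\xi,Q_\ell\rangle=0$. Let $h=\|(\xi,\zeta)\|_{H^1}$. We show that the bounds

$$
h\le\tau^{5/4},\qquad|\ell-1|\le\tfrac12,\qquad\|\mathbf X\psi\|\le\|\mathbf XQ\|+1 \tag{16}
$$

persist for $1/n\le\tau\le\tau_0$, with $\tau_0$ independent of $n$. By continuity, it suffices to assume them and then improve them.

Under Eq. (16), $\|\psi_-\|_{H^1}=O(\tau)$. Differentiating the two orthogonality conditions gives

$$
|\ell_s|+|\alpha_s-\ell^{-2}|\le C(h+\tau^2)\le C\tau^{5/4}. \tag{17}
$$

The quantities $Y$, its explicit derivative $\partial_sY$, and $dN(\psi)/ds$ are bounded by $C(\tau h^3+\tau^2h^2)$ plus negligible terms. They are thus $O(\tau^{9/2})$. It follows that

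$$
N(\psi)=N_{\rm T}+O(\tau^{7/2}),\qquad \mathrm{Re}\langle\xi,Q_\ell\rangle=O(\tau^2). \tag{18}
$$

**Step 3: the modified energy.** Expand $H+\ell^{-2}[N(\psi)-N_{\rm T}]$ around $(Q_\ell,0)$, with $\xi=\xi_1+i\xi_2$. The identity $L^\ell_\gamma g_\ell=-BQ_\ell$ cancels the terms of order $\tau$ that are linear in $\zeta$, leaving

$$
H+\tau^2G=\langle\xi_1,L_3^\ell\xi_1\rangle+\langle\xi_2,L_1^\ell\xi_2\rangle+\langle\zeta,L_\gamma^\ell\zeta\rangle+O(\tau^3)\ge ch^2-C\tau^3. \tag{19}
$$

The inequality uses the parities of $\xi$ and $\zeta$, the orthogonality conditions, and Eq. (18).

Only the explicit time dependence contributes to the derivative of $H$:

$$
\begin{aligned}
\frac{dH}{d\tau}&=2\,\mathrm{Re}\big\langle\psi_-,(B-2i\tau\,\mathbf d\cdot\mathbf X)\psi_+\big\rangle+4\Omega\tau\|\psi_-\|^2+\tau^{-2}\partial_sY\\
&=-2\tau G+2\,\mathrm{Re}\langle BQ_\ell,\zeta\rangle+O(\tau^2).
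\end{aligned}\tag{20}
$$

The term linear in $\zeta$ is too large to be estimated directly, but it is nearly a total derivative. By Eqs. (16) and (17), the equation for $\psi_-$, tested against $g_\ell$, reads

$$
\langle g_\ell,i\zeta_s\rangle=\langle g_\ell,L_\gamma^\ell\zeta\rangle+O(\tau^2)=-\langle BQ_\ell,\zeta\rangle+O(\tau^2).
$$

Hence $M=\mathrm{Im}\langle g_\ell,\zeta\rangle=O(\tau^{5/4})$ satisfies $M_s=\mathrm{Re}\langle BQ_\ell,\zeta\rangle+O(\tau^2)$. As $d/d\tau=-\tau^{-2}d/ds$, Eq. (20) becomes

$$
\frac{d}{d\tau}\left(H+\tau^2G+2\tau^2M\right)=O(\tau^2).
$$

The expression in parentheses is $O(n^{-3})$ at $\tau=1/n$. Integrating and using Eq. (19), we obtain $h\le C\tau^{3/2}$. Integration of Eq. (17) gives $|\ell-1|\le C\tau^{1/4}$.

For the last bound in Eq. (16), we have

$$
\frac{d}{ds}\|\mathbf X\psi\|^2=2\,\mathrm{Im}\langle\psi,\mathbf X\cdot\nabla\psi\rangle+O\big(\tau\|\psi_-\|\|\mathbf X\psi_+\|\big)+O\Big(\int|\mathbf X|^2\big(|Z||\psi|^3+|Z|^2|\psi|^2\big)\Big).
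$$

The first term is $O(h+\tau^2)$, because $Q_\ell$ is real. The second is $O(\tau^2)$. The third is $O(h^2)$ plus negligible terms, because $|\mathbf X||Z|\le C$. Thus $\|\mathbf X\psi\|^2=\|\mathbf XQ\|^2+O(\tau^{1/4})$. All three bounds in Eq. (16) are strictly improved when $\tau_0$ is small.

**Step 4: the limit.** In the original variables, the solutions $\phi_n$ obey

$$
\|\nabla(\phi_n-z)\|\le C/\tau,\qquad\|\mathbf x(\phi_n-z)\|\le C\tau,\qquad\|\phi_n-z\|^2=N_{\rm T}+O(\tau^{7/2}),
$$

and their conserved norms tend to $N_{\rm T}+\|z_0\|^2=N$. The first two bounds make $\phi_n(-\tau_0)$ precompact in $L^2$.

By continuous dependence, a subsequence converges in $L^2$, locally uniformly on $[-\tau_0,0)$, to an $H^1$ solution $\phi$. It has norm $N$ and obeys the same bounds. The uncertainty inequality $\|f\|^2\le\|\mathbf xf\|\|\nabla f\|$, applied to $f=\phi-z$, gives $\|\nabla\phi\|\ge c/\tau$ for small $\tau$. ∎

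## IV. Conclusion

For $\Omega\ge(|\lambda|+|\lambda_D|)^2$ and $\kappa\gamma_+^2\le1$, stable GSs fill the explicit window (4). For strong ZS and $\gamma\le1$, they form a single family of SVs, which runs monotonically from the band edge to the Townes limit. For $\gamma>1$, the strong-ZS semi-vortices are not GSs, contrary to what the lowest-order approximation suggests. They are nevertheless stable for $\gamma<3$, at norms exceeding $N_{\max}$ by a factor close to $(1+\gamma)/2$, and are unstable for $\gamma>3$. Finally, for $\gamma\le1$, no choice of SOC and ZS moves the collapse threshold away from $N_{\rm T}$.

Several questions are not settled here. The constant $\eta_0$ is not explicit, and Theorem 2 says nothing about the shape of the GS at weak or zero ZS. It also omits $\gamma=3$ and, for $\gamma>1$, narrow solitons with $q\le q_0$. Outside the range of Theorem 2(b), the existence of a GS exactly at $N=N_{\max}$ is left open. For $\gamma>1$, it remains to construct collapsing mixed modes with $N_{\max}\le N<N_{\rm T}$, which requires control of the relative phase of the two components.
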